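\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title[Closed Ramsey numbers and rooted graphs]{The closed Ramsey numbers $R^{cl}(\omega+n,3)$ and rooted triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the closed Ramsey numbers $R^{cl}(\omega+n,3)$ in terms of two extremal numbers of finite graph theory. For every integer $n \geq 3$, we show that
\[ R^{cl}(\omega+n,3)=\omega^2 \cdot n+\omega \cdot (R^*(n)-n)+r(n)\]
where $R^*(n)$ is a rooted variant of the classical Ramsey number $R(n,3)$ with $R(n,3) \leq R^*(n) \leq R(n-1,3)+n$, and $n \leq r(n)<5n$. In particular, the coefficient of $\omega$ is asymptotic to $R(n,3)$. We also evaluate the formula for $n=3,4,5$, and find that the lower bound of Kaya and Sa\u{g}lam is sharp in the first case but not in the other two.
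\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The partition calculus of Erd\H os and Rado \cite{ErdosRado56} asks for homogeneous sets of a given order type. Its topological version was studied by Baumgartner \cite{Baumgartner86}, and the resulting Ramsey numbers of countable ordinals were first investigated by Caicedo and Hilton \cite{CaicedoHilton17}. The purpose of this paper is to determine the closed Ramsey numbers $R^{cl}(\omega+n,3)$. We begin with the definitions and with what is known.

A set of ordinals is a \textit{closed copy} of an ordinal $\alpha$ if it has order type $\alpha$ and the order-isomorphism with $\alpha$ is a homeomorphism. We write $\gamma \rightarrow_{cl} (\alpha,\beta)^2$ if every red-blue coloring of the two-element subsets of $\gamma$ admits a red homogeneous closed copy of $\alpha$ or a blue homogeneous closed copy of $\beta$. The least such $\gamma$ is the \textit{closed Ramsey number} $R^{cl}(\alpha,\beta)$. For finite $\alpha$ and $\beta$, it is the classical Ramsey number $R(\alpha,\beta)$.

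Caicedo and Hilton showed that $R^{cl}(\omega+1,3)=\omega^2+1$ and $R^{cl}(\omega+2,3)=\omega^2 \cdot 2+\omega+2$. Mermelstein proved $R^{cl}(\omega \cdot 2,3)=\omega^3 \cdot 2$ in \cite{Mermelstein19} and $R^{cl}(\omega^2,3)=\omega^6$ in \cite{Mermelstein20}. A recent account of the subject, with bounds for $R^{cl}(\omega \cdot n+1,3)$, is given in \cite{DGKST26}. For $\omega+n$ with $n \geq 3$, the best bounds known to us are due to Kaya and Sa\u{g}lam.

\begin{fact}\cite{KayaSaglam20}\label{ks} Let $n \geq 3$ and $M=\min\{R(2n-3,3)+1,\ n^2-4\}$. Then
\[ \omega^2 \cdot n+\omega \cdot (R(n,3)-n)+n \leq R^{cl}(\omega+n,3) \leq \omega^2 \cdot n+\omega \cdot M+1.\]
\end{fact}

The two coefficients of $\omega$ here differ by a factor of at least $2$ for every $n \geq 4$. The true coefficient is given by the following variant of $R(n,3)$. An \textit{$n$-rooted graph} is a triangle-free graph with distinct vertices $p_1,\dots,p_n$, called its \textit{roots}, such that
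\begin{itemize}
\item $\{p_1,\dots,p_{n-1}\}$ is independent, and
\item no root belongs to an independent set of size $n$.
\end{itemize}
Independent sets that avoid the roots may have any size. Let $R^*(n)$ be one more than the largest number of vertices of an $n$-rooted graph. The constant term is given by a second integer $r(n)$, which measures how far the largest $n$-rooted graphs can be extended in a certain weak sense. It is defined in Section 2. Both numbers can be computed by a finite search. Our main result is the following.

\begin{theorem}\label{main} For every integer $n \geq 3$,
\[ R^{cl}(\omega+n,3)=\omega^2 \cdot n+\omega \cdot (R^*(n)-n)+r(n).\]
\end{theorem}

As with $R(n,3)$ itself, we have no closed form for these two numbers. Our second result locates each of them in an interval of length $O(n)$.

\begin{theorem}\label{bounds} For every integer $n \geq 3$,
\[ R(n,3)-n \leq R^*(n)-n \leq R(n-1,3) \quad \text{and} \quad n \leq r(n)<5n.\]
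\end{theorem}

Together, the two theorems give
\[ R^{cl}(\omega+n,3)<\omega^2 \cdot n+\omega \cdot R(n-1,3)+5n,\]
which improves the upper bound of Fact \ref{ks} for every $n \geq 3$. Since $R(n,3)$ has order $n^2/\log n$ by \cite{Kim95}, they also show that the coefficient of $\omega$ is $(1-O(\log n/n))R(n,3)$. Our last result settles the first open cases.

\begin{theorem}\label{small} We have
\begin{align*}
R^{cl}(\omega+3,3)&=\omega^2 \cdot 3+\omega \cdot 3+3,\\
R^{cl}(\omega+4,3)&=\omega^2 \cdot 4+\omega \cdot 6+4,\\
R^{cl}(\omega+5,3)&=\omega^2 \cdot 5+\omega \cdot 9+6,
\end{align*}
and the coefficient of $\omega$ in $R^{cl}(\omega+6,3)$ is $13$.
\end{theorem}

These values rule out the obvious simplifications of Theorem \ref{main}. The constant term is not always $n$, and for $n=6$ the coefficient of $\omega$ lies strictly between $R(6,3)-6=12$ and $R(5,3)=14$. The plan of the paper is the following.

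In Section 2, we introduce a class of finite graphs called systems, relate them to rooted graphs, define $r(n)$ and prove Theorem \ref{bounds}.

In Section 3, we turn a system into a coloring of an ordinal, extending the construction of \cite{KayaSaglam20}. This gives the lower bound in Theorem \ref{main}.

In Section 4, we prove the upper bound by extracting a system from an arbitrary coloring.

In Section 5, we solve the finite problems needed for Theorem \ref{small}. No computer calculation is used.

\section{Preliminaries}

\subsection{Terminology and rooted graphs} Throughout, $n \geq 3$ is an integer. In a graph, $u \sim v$ means that $u$ and $v$ are adjacent, and $N(v)$ is the set of neighbors of $v$. A \textit{non-neighbor} of $v$ is a vertex outside $N(v) \cup \{v\}$. A \textit{$k$-set} is a set of size $k$. In a triangle-free graph every neighborhood is independent and, by Ramsey's theorem, every infinite set of vertices has an infinite independent subset. We use both facts without comment.

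We identify a coloring with the graph of its blue pairs. Thus $\gamma \nrightarrow_{cl} (\omega+n,3)^2$ means that some triangle-free graph on $\gamma$ has no independent closed copy of $\omega+n$. Such a copy consists of an increasing $\omega$-sequence, its supremum, and $n-1$ larger ordinals.

\begin{lemma}\label{rooted} In an $n$-rooted graph, $p_n$ is adjacent to another root, and each root has at most $n-1$ neighbors and at most $R(n-1,3)-1$ non-neighbors. Moreover,
\[ R(n,3) \leq R^*(n) \leq R(n-1,3)+n.\]
\end{lemma}
\begin{proof} The $n$ roots do not form an independent set, so $p_n \sim p_j$ for some $j<n$. The non-neighbors of any root contain no independent $(n-1)$-set, so there are at most $R(n-1,3)-1$ of them. The bound on the number of neighbors is asserted, and will be used, only for roots that are adjacent to another root. The neighborhood of such a root is an independent set containing a root, and so has at most $n-1$ elements. Applying both bounds to $p_n$ shows that there are at most $R(n-1,3)+n-1$ vertices.

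For the other inequality, take a triangle-free graph on $R(n,3)-1$ vertices with no independent $n$-set. As $R(n,3)-1 \geq R(n-1,3) \geq n$, it has an independent $(n-1)$-set and at least one more vertex. These can serve as roots.
\end{proof}

\subsection{Systems} Consider a finite triangle-free graph whose vertex set is a disjoint union
\[ \{p_1,\dots,p_n\} \sqcup \{q_1,\dots,q_n\} \sqcup T \sqcup E,\]
together with a set $\Delta \subseteq \{2,\dots,n-1\}$. For $1 \leq k \leq n$, put
\[ (\ell_k,a_k)=\begin{cases} (p_k,q_k) & \text{if } k \notin \Delta,\\ (q_k,p_k) & \text{if } k \in \Delta,\end{cases}\]
and let $D_k$ be the set of vertices in $\{\ell_{k+1},\dots,\ell_n\} \cup T \cup E$ that are adjacent to neither $p_k$ nor $q_k$. We call this structure an \textit{$n$-system} if the following hold.
\begin{itemize}
\item[(S1)] For all $i<k$, we have $q_k \sim p_i$ if $k \notin \Delta$, and $p_k \sim q_i$ if $k \in \Delta$. Any other edge within $\{p_1,q_1,\dots,p_n,q_n\}$ joins $p_n$ to some $p_i$.
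\item[(S2)] No vertex of $T$ is adjacent to any $q_k$.
\item[(S3)] No $D_k$ contains an independent $(n-1)$-set.
\item[(S4)] If $E \neq \emptyset$, then some $e \in E$ belongs to no independent $n$-subset of $E$.
\end{itemize}
In Section 3, the vertex $\ell_k$ will stand for the ordinal $\omega^2 \cdot k$, and $a_k$ for a set cofinal in it. The set $T$ will stand for the later limit ordinals other than the last one, and $E$ for the last limit ordinal and the ordinals above it. The \textit{core} of a system is the subgraph induced on $\{p_1,\dots,p_n\} \cup T$.

\begin{lemma}\label{core} Let $H$ be the core of an $n$-system.
\begin{itemize}
\item[(a)] $H$ is an $n$-rooted graph with roots $p_1,\dots,p_n$.
\item[(b)] If $m \in \Delta$, then every independent set of $H$ that contains $p_1$ but not $p_m$ has size at most $n-2$.
\item[(c)] Every vertex of $\{p_n\} \cup T \cup E$ has a neighbor in $\{p_1,q_1,\ell_2,\dots,\ell_{n-1}\}$. In particular, $p_n \sim p_j$ for some $j<n$ with $j \notin \Delta$.
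\end{itemize}
\end{lemma}
\begin{proof} Let $J$ be an independent set of $H$ that contains some $p_k$, and take $k$ least. Set
\[ J'=(J \cap T) \cup \{\ell_i: i>k,\ p_i \in J\}.\]
By (S1) and (S2), no edge within $\{p_k,q_k,\ell_{k+1},\dots,\ell_n\} \cup T$ has an end among $q_1,\dots,q_n$. All vertices of $J' \cup \{p_k,q_k\}$ outside $J$ are among $q_1,\dots,q_n$. Hence $J'$ is an independent subset of $D_k$. As $|J'|=|J|-1$, part (a) follows from (S3). In the situation of (b), the same reasoning shows that $J' \cup \{\ell_m\}$ is an independent subset of $D_1$ of size $|J|$.

Finally, $\{\ell_2,\dots,\ell_{n-1}\}$ is an independent $(n-2)$-subset of $D_1$ by (S1). By (S3) it cannot be enlarged, which gives (c).
\end{proof}

\begin{lemma}\label{converse} Every $n$-rooted graph is the core of an $n$-system with $\Delta=\emptyset$ and $|E|=n-1$.
\end{lemma}
\begin{proof} Let $T$ consist of the vertices that are not roots. Add vertices $q_1,\dots,q_n$ and a set $E$ of $n-1$ further vertices, and join each $q_k$ to all of $\{p_1,\dots,p_{k-1}\} \cup E$. This set is independent, so no triangle appears. Each $D_k$ consists of non-neighbors of $p_k$ in the given graph, so (S3) holds. The other conditions are immediate.
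\end{proof}

By these two lemmas, the largest value of $|T|$ in an $n$-system is $R^*(n)-n-1$. We call a system attaining this value \textit{full}, and define
\[ r(n)=1+\max\{|E|: E \text{ is the set so named in a full $n$-system}\}.\]
The next lemma shows that the maximum exists.

\begin{lemma}\label{full} In a full $n$-system, every vertex of $E$ is adjacent to some $q_k$, and $|E| \leq 5n-8$.
\end{lemma}
\begin{proof} If $v \in E$ were adjacent to no $q_k$, then moving $v$ to $T$ and deleting the rest of $E$ would give a system with a larger core. This proves the first claim. For the second, we may assume that $E \neq \emptyset$.

We first count the vertices of $E \setminus N(q_1)$. Take $j$ as in Lemma \ref{core}.c, and let $u \in T \cup E$ be adjacent to $p_1$. Then $u \nsim q_n$, since $q_n \sim p_1$. If $u \notin D_n$, then $u \sim p_n$ and so $u \nsim p_j$. In that case $j>1$, so $q_j \sim p_1$ and $u \nsim q_j$. Thus $u \in D_n \cup D_j$, and (S3) shows that $p_1$ has at most $2(n-2)$ neighbors in $T \cup E$. All other vertices of $\{\ell_2,\dots,\ell_{n-1}\} \cup T \cup (E \setminus N(q_1))$ lie in $D_1$. Therefore
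\[ (n-2)+|T|+|E \setminus N(q_1)| \leq 2(n-2)+R(n-1,3)-1.\]
Since $|T| \geq R(n,3)-1-n \geq R(n-1,3)-n$, we get $|E \setminus N(q_1)| \leq 2n-3$.

Now take $e$ as in (S4). The set $E \cap N(q_1)$ is independent, so at most $n-1$ of its elements lie outside $N(e)$. It remains to show that the independent set $U=E \cap N(q_1) \cap N(e)$ has size at most $2(n-2)$. By (S3), it suffices to cover $U$ by two of the sets $D_k$. We may assume that $U \neq \emptyset$, so that $e \nsim q_1$.

If $e \sim q_k$ for some $k \in \Delta$, then $U \subseteq D_k$, because $q_1 \sim p_k$. Otherwise, the first claim and Lemma \ref{core}.c give $k,i \notin \Delta$ with $e \sim q_k$ and $e \sim p_i$. Then $q_k \nsim p_i$, so $k \leq i$. No vertex of $U$ is adjacent to $q_k$ or to $p_i$. If $k=i$, this says that $U \subseteq D_k$. If $k<i$, then $p_k \sim q_i$, so no vertex is adjacent to both of these, and $U \subseteq D_k \cup D_i$.
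\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}] The bounds on $R^*(n)$ are in Lemma \ref{rooted}. Lemma \ref{converse} gives $r(n) \geq n$, and Lemma \ref{full} gives $r(n)<5n$.
\end{proof}

\section{The lower bound}

Following \cite[Section 3]{KayaSaglam20}, we obtain a coloring from a finite triangle-free graph on a partition of an ordinal. The coloring used there corresponds to applying Lemma \ref{converse} to a graph with no independent $n$-set at all.

Fix a full $n$-system with $|E|=r(n)-1$, and take $e$ as in (S4). Set $K=R^*(n)-n$ and write $T=\{v_1,\dots,v_{K-1}\}$. We enlarge the system to a graph $\GG$ by adding vertices $b_1,\dots,b_n,c_1,\dots,c_K$ with the neighborhoods
\begin{align*}
N(b_k)&=\{p_k,q_k\} \cup \{q_1,\dots,q_{k-1}\} && \text{if } k \notin \Delta,\\
N(b_k)&=\{p_k,q_k\} \cup \{p_1,\dots,p_{k-1}\} && \text{if } k \in \Delta,\\
N(c_m)&=\{q_1,\dots,q_n,v_m\} && \text{if } m<K,\\
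N(c_K)&=\{q_1,\dots,q_n\}.
\end{align*}

\begin{lemma}\label{enlarged} The graph $\GG$ is triangle-free. For each $k$, every $a_i$ and $b_i$ with $i>k$, and every $c_m$, is adjacent to $a_k$ or to $\ell_k$.
\end{lemma}
\begin{proof} The listed neighborhoods are independent by (S1) and (S2), so no new vertex lies in a triangle. Since $\{a_k,\ell_k\}=\{p_k,q_k\}$, the second statement follows from (S1) for $a_i$, and from the list for $b_i$ and $c_m$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}] Let $\gamma=\omega^2 \cdot n+\omega \cdot K+|E|$. Define a map $\pi$ from $\gamma$ to the vertices of $\GG$ as follows.
\begin{itemize}
\item For $1 \leq k \leq n$, send $\omega^2 \cdot k$ to $\ell_k$. Of the ordinals strictly between $\omega^2 \cdot (k-1)$ and $\omega^2 \cdot k$, send the successors to $a_k$ and the limits to $b_k$. Send $0$ to $a_1$.
\item For $1 \leq m \leq K$, send the ordinals strictly between $\omega^2 \cdot n+\omega \cdot (m-1)$ and $\omega^2 \cdot n+\omega \cdot m$ to $c_m$. For $m<K$, send $\omega^2 \cdot n+\omega \cdot m$ to $v_m$.
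\item Map the last $|E|$ ordinals bijectively onto $E$, with $\omega^2 \cdot n+\omega \cdot K$ going to $e$.
\end{itemize}
Join two ordinals when their images are adjacent in $\GG$. The resulting graph on $\gamma$ is triangle-free by Lemma \ref{enlarged}. Suppose that it has an independent closed copy $X$ of $\omega+n$, and let $\lambda$ be the limit point of $X$.

If $\pi(\lambda)=b_k$, then some element of $X$ is mapped to $a_k$. If $\pi(\lambda)=v_m$, then some element of $X$ is mapped to $c_m$. Both are impossible, since $a_k \sim b_k$ and $c_m \sim v_m$.

If $\pi(\lambda)=e$, then the last $n$ elements of $X$ are mapped onto an independent $n$-subset of $E$ containing $e$, contrary to (S4).

The remaining case is $\pi(\lambda)=\ell_k$. As $b_k \sim \ell_k$, some element of $X$ is mapped to $a_k$. By Lemma \ref{enlarged}, the $n-1$ elements of $X$ above $\lambda$ are then mapped into $D_k$. Each vertex of $D_k$ has just one preimage, so this contradicts (S3).

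Hence $\gamma \nrightarrow_{cl} (\omega+n,3)^2$, and so $R^{cl}(\omega+n,3) \geq \omega^2 \cdot n+\omega \cdot K+r(n)$.
\end{proof}

\section{The upper bound}

Throughout this section, fix integers $K,t \geq 1$ and a triangle-free graph on
\[ \gamma=\omega^2 \cdot n+\omega \cdot K+t\]
with no independent closed copy of $\omega+n$. The notation $N(\alpha)$ refers to this graph. We shall condense it to a finite graph $\Gamma$ and then find a system inside $\Gamma$. Finite graphs of this kind arise from the canonical colorings of \cite{Mermelstein19}; see also \cite{KayaSaglam20,DGKST26}. We obtain ours directly from ultrafilters, a tool already applied to closed Ramsey numbers in \cite{CaicedoHilton17}.

Identify each $\alpha<\gamma$ with the principal ultrafilter at $\alpha$. For ultrafilters $U,V$ on $\gamma$, write
\[ U \rhd V \quad \text{if} \quad \{\alpha: N(\alpha) \in V\} \in U.\]
For an ordinal $\alpha$, both $\alpha \rhd V$ and $V \rhd \alpha$ say that $N(\alpha) \in V$. Between two ordinals, $\rhd$ is adjacency.

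Fix a non-principal ultrafilter $\UU$ on $\omega$. When $\delta+\omega<\gamma$, let
\[ U_\delta=\{S \subseteq \gamma: \{m<\omega: \delta+m \in S\} \in \UU\}.\]
Write $\delta(i,k)=\omega^2 \cdot (i-1)+\omega \cdot k$. For $1 \leq i \leq n$ and $1 \leq m \leq K$, set
\begin{align*}
X_i&=\{S \subseteq \gamma: \{k<\omega: S \in U_{\delta(i,k)}\} \in \UU\}, & \lambda_i&=\omega^2 \cdot i,\\
Y_i&=\{S \subseteq \gamma: \{k<\omega: \delta(i,k+1) \in S\} \in \UU\},\\
C_m&=U_{\omega^2 \cdot n+\omega \cdot (m-1)}, & v_m&=\omega^2 \cdot n+\omega \cdot m.
\end{align*}
The $X_i$, $Y_i$ and $C_m$ are non-principal ultrafilters. The vertices of $\Gamma$ are, in this order,
\[ X_1,Y_1,\lambda_1,\ \dots,\ X_n,Y_n,\lambda_n,\ C_1,v_1,\ \dots,\ C_K,v_K,\ v_K+1,\ \dots,\ v_K+(t-1).\]
We join a vertex $U$ to an earlier vertex $V$ when $U \rhd V$. In addition, we always join $X_i$ to $Y_i$. In the rest of the section, $\sim$ denotes adjacency in $\Gamma$.

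\begin{lemma}\label{gamma} The graph $\Gamma$ is triangle-free.
\end{lemma}
\begin{proof} A triangle containing no pair $\{X_i,Y_i\}$ has vertices $U,V,W$ with $U \rhd V$, $U \rhd W$ and $V \rhd W$. The first two relations give $\alpha$ with $N(\alpha) \in V \cap W$. The third gives $\beta \in N(\alpha)$ with $N(\beta) \in W$. Then $N(\alpha) \cap N(\beta) \neq \emptyset$, so the graph on $\gamma$ has a triangle, a contradiction.

Now suppose that $X_i,Y_i,V$ form a triangle. If $V$ is its last vertex, then $N(\alpha) \in X_i \cap Y_i$ for some $\alpha$. If $V$ is its first vertex, then $\{\alpha: N(\alpha) \in V\} \in X_i \cap Y_i$, and any two elements of this set have a common neighbor. In both cases, some independent set $S \subseteq \gamma$ belongs to $X_i \cap Y_i$. So there are infinitely many $k$ with $S \in U_{\delta(i,k)}$ and $\delta(i,k+1) \in S$. For any such $k$, the set $S \cap (\delta(i,k),\delta(i,k+1)]$ is a closed copy of $\omega+1$, and $S$ has infinitely many elements above it. Thus $S$ contains a closed copy of $\omega+n$, a contradiction.
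\end{proof}

Call a pair of the form $(X_i,\lambda_i)$, $(Y_i,\lambda_i)$ or $(C_m,v_m)$ \textit{open} if its two members are not adjacent in $\Gamma$.

\begin{lemma}\label{open} Let $(U,\lambda)$ be an open pair.
\begin{itemize}
\item[(a)] The ordinals after $\lambda$ in $\Gamma$ that are adjacent to neither $U$ nor $\lambda$ contain no independent $(n-1)$-set.
\item[(b)] Every non-principal vertex after $\lambda$ in $\Gamma$ is adjacent to $U$ or to $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof} Let $D=\{\beta \in (\lambda,\gamma): \beta \notin N(\lambda),\ N(\beta) \notin U\}$, and suppose that $J \subseteq D$ is an independent $(n-1)$-set. The ordinals below $\lambda$ with no neighbor in $J \cup \{\lambda\}$ form a member of $U$. This set is cofinal in $\lambda$, because $U$ contains every interval $(\alpha,\lambda)$ with $\alpha<\lambda$. Choose an increasing $\omega$-sequence in it with supremum $\lambda$, and pass to an independent subsequence. Adding $\lambda$ and $J$ gives an independent closed copy of $\omega+n$. So there is no such $J$, which proves (a).

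It also follows that $D$ is finite. A non-principal vertex $V$ after $\lambda$ therefore contains $(\lambda,\gamma) \setminus D$. So $V$ contains $N(\lambda)$ or $\{\beta: N(\beta) \in U\}$, which proves (b).
\end{proof}

From here on, only Lemmas \ref{gamma} and \ref{open} are needed. The next lemma describes $\Gamma$ up to $\lambda_n$. It is essentially contained in \cite[Section 4]{KayaSaglam20}, where it is expressed in terms of canonical colorings.

\begin{lemma}\label{head} There are labelings $\{a_k,b_k\}=\{X_k,Y_k\}$ and $\{p_k,q_k\}=\{a_k,\lambda_k\}$ for $1 \leq k \leq n$, with $p_n=\lambda_n$, such that the following hold for the set $\Delta=\{k: 1<k<n,\ q_k=\lambda_k\}$.
\begin{itemize}
\item[(a)] Each pair $(a_k,\lambda_k)$ is open.
\item[(b)] For $i<n$, we have $a_n \sim p_i$, $a_n \nsim q_i$ and $b_n \sim q_i$.
\item[(c)] For $i<k<n$, there is exactly one edge between $\{p_k,q_k\}$ and $\{p_i,q_i\}$. It joins $q_k$ to $p_i$ if $k \notin \Delta$, and $p_k$ to $q_i$ if $k \in \Delta$.
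\item[(d)] Every ordinal $v \geq \lambda_n$ in $\Gamma$ has a neighbor in $\{p_1,q_1,\lambda_2,\dots,\lambda_{n-1}\}$.
\item[(e)] $p_n \sim p_j$ for some $j<n$ with $j \notin \Delta$.
\end{itemize}
\end{lemma}
\begin{proof} The vertices $X_k$ and $Y_k$ have no common neighbor. So, if $(U,\lambda_i)$ is open and $i<k$, Lemma \ref{open}.b shows that the edges between $\{X_k,Y_k\}$ and $\{U,\lambda_i\}$ form a perfect matching.

Let $i<n$. At least one of the pairs $(X_i,\lambda_i)$ and $(Y_i,\lambda_i)$ is open. If both were, then whichever of $X_n,Y_n$ is not adjacent to $\lambda_i$ would be adjacent to both $X_i$ and $Y_i$. So we can choose $a_i,b_i$ with $a_i \nsim \lambda_i$ and $b_i \sim \lambda_i$. Label $X_n,Y_n$ as $a_n,b_n$ in either way for the moment. For $i<n$, let $p_i$ and $q_i$ be the members of $\{a_i,\lambda_i\}$ matched to $a_n$ and $b_n$ respectively. Then (b) holds, and both $\{p_1,\dots,p_{n-1}\}$ and $\{q_1,\dots,q_{n-1}\}$ are independent.

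Let $i<k<n$ with $k \notin \Delta$. Then $a_k=q_k$ is not adjacent to $q_i$, so the matching gives $a_k \sim p_i$ and $b_k \sim q_i$. Since $p_k=\lambda_k \sim b_k$, we get $p_k \nsim q_i$. Also $p_k \nsim p_i$. This proves (c) for $k \notin \Delta$, and exchanging the letters $p$ and $q$ proves it for $k \in \Delta$.

By (c), the set $\{a_1,\lambda_1,\dots,\lambda_{n-1}\}$ is independent. So (d) follows from Lemma \ref{open}.a for the pair $(a_1,\lambda_1)$. In particular, $\lambda_n$ has a neighbor $x$ in this set, say $x \in \{a_j,\lambda_j\}$. Everything so far holds for both labelings of $X_n,Y_n$, and we now choose the one with $a_n \sim x$. Then $x=p_j$, and either $j=1$ or $p_j=\lambda_j$. Setting $p_n=\lambda_n$ and $q_n=a_n$, we obtain (e). Finally, $a_n$ and $\lambda_n$ have the common neighbor $x$, which completes the proof of (a).
\end{proof}

Fix such labelings. The next lemma is the main step, as it is what produces condition (S2).

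\begin{lemma}\label{tail} Let $1 \leq m \leq K$.
\begin{itemize}
\item[(a)] $C_m \sim q_1$.
\item[(b)] If an ordinal $v \geq \lambda_n$ in $\Gamma$ is adjacent to $C_m$, then $v$ is adjacent to none of $q_1,\dots,q_n$.
\end{itemize}
\end{lemma}
\begin{proof} By Lemma \ref{open}.b, the vertex $C=C_m$ is adjacent to $p_k$ or $q_k$ for each $k$. Consequently,
\begin{equation}\label{force}
\text{if $C$ and $p_k$ have a common neighbor, then $C \sim q_k$.}
\end{equation}
Take $j$ as in Lemma \ref{head}.e. Both $p_n$ and $q_n$ are adjacent to $p_j$, and one of them is adjacent to $C$. So $C \sim q_j$ by \eqref{force}. If $j>1$, then $q_j \sim p_1$, and \eqref{force} gives $C \sim q_1$. This proves (a).

Let $v$ be as in (b). For $k \in \Delta$ we have $q_1 \sim p_k$, and so $C \sim q_k$. Hence $v \nsim q_k$ for all $k \in \Delta \cup \{1\}$. By Lemma \ref{head}.d, it follows that $v \sim p_i$ for some $i<n$ with $i \notin \Delta$. Now \eqref{force} gives $C \sim q_i$. For $k<i$ we have $q_i \sim p_k$, and so $C \sim q_k$ as well. Hence $v \nsim q_k$ for all $k \leq i$. In the remaining case, where $k>i$ and $k \notin \Delta$, the vertices $v$ and $q_k$ have the common neighbor $p_i$, so again $v \nsim q_k$.
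\end{proof}

\begin{lemma}\label{noq} None of $p_n,v_1,\dots,v_{K-1}$ is adjacent to any $q_k$.
\end{lemma}
\begin{proof} Let $m<K$. By Lemma \ref{tail}.a, we have $C_K \nsim C_m$. So either $v_m \sim C_m$, or the pair $(C_m,v_m)$ is open and Lemma \ref{open}.b gives $v_m \sim C_K$. In both cases Lemma \ref{tail}.b applies to $v_m$.

We know that $p_n \nsim q_n$. If $p_n \sim b_n$, then $p_n \nsim q_k$ for all $k<n$ by Lemma \ref{head}.b. Otherwise, both $(X_n,\lambda_n)$ and $(Y_n,\lambda_n)$ are open. As $C_1$ is not adjacent to both $X_n$ and $Y_n$, Lemma \ref{open}.b gives $C_1 \sim \lambda_n=p_n$, and Lemma \ref{tail}.b applies to $p_n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}] Let $K=R^*(n)-n$ and $t=r(n)$. Suppose that $\gamma \nrightarrow_{cl} (\omega+n,3)^2$, and form $\Gamma$ from a graph witnessing this. Set
\[ T=\{v_1,\dots,v_{K-1}\} \quad \text{and} \quad E=\{v_K,v_K+1,\dots,v_K+(t-1)\}.\]
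Consider the subgraph of $\Gamma$ induced on $\{p_1,q_1,\dots,p_n,q_n\} \cup T \cup E$, together with $\Delta$. It satisfies (S1) and (S2) by Lemmas \ref{head} and \ref{noq}. Since $\ell_k=\lambda_k$ for $k \geq 2$, it satisfies (S3) by Lemma \ref{open}.a.

Suppose that some $v \in E$ is adjacent to $C_K$. By Lemma \ref{tail}.b, moving $v$ to $T$ and deleting the rest of $E$ gives an $n$-system. Its core has $n+K=R^*(n)$ vertices, contrary to Lemma \ref{core}.a.

So no vertex of $E$ is adjacent to $C_K$. In particular, $(C_K,v_K)$ is open, and Lemma \ref{open}.a shows that (S4) holds with $e=v_K$. We have found a full $n$-system with $|E|=r(n)$, which contradicts the definition of $r(n)$.
\end{proof}

\section{Small values}

In this section, we prove Theorem \ref{small}. We use the classical values $R(k,3)=1,3,6,9,14$ for $k=1,2,3,4,5$; see \cite{Radziszowski}.

\subsection{The coefficient of $\omega$} We start with a way of building rooted graphs.

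\begin{lemma}\label{doubling} Let $G$ be a triangle-free graph with no independent $(n-1)$-set. Let $I$ and $W$ be disjoint independent sets of $G$ such that $|W|=n-2$ and each vertex of $W$ has at most one non-neighbor in $I$. For each $u \in I$, add a vertex $u'$ with the same neighbors in $G$ as $u$, and let $I'=\{u': u \in I\}$. Then add vertices $x,y$ with $N(x)=I' \cup \{y\}$ and $N(y)=I \cup \{x\}$. The result is an $n$-rooted graph with $\{p_1,\dots,p_{n-1}\}=W \cup \{x\}$ and $p_n=y$.
\end{lemma}
\begin{proof} Duplicating vertices creates no triangle, and $N(x)$, $N(y)$ and $W \cup \{x\}$ are independent. The non-neighbors of $x$ induce a copy of $G$, as do those of $y$. So neither $x$ nor $y$ lies in an independent $n$-set. Let $J$ be an independent set that meets $W$ and avoids $x,y$. It contains both $u$ and $u'$ for at most one $u \in I$. Replacing each $u'$ by $u$ therefore gives an independent set of $G$ of size at least $|J|-1$. Hence $|J| \leq n-1$.
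\end{proof}

We apply this lemma to three circulant graphs, in which two residues are adjacent when their difference is in the listed set. The graphs $G_5$, $G_8$ and $G_{13}$ are the standard witnesses to $R(3,3)>5$, $R(4,3)>8$ and $R(5,3)>13$.
\[
\begin{array}{c|c|c|c|c|c|c}
n & G & \text{vertices} & \text{differences} & I & W & \text{size of result}\\ \hline
4 & G_5 & \mathbb{Z}_5 & \pm 1 & \{1,4\} & \{0,2\} & 9\\
5 & G_8 & \mathbb{Z}_8 & \pm 1,\ 4 & \{1,4,7\} & \{0,3,5\} & 13\\
6 & G_{13} & \mathbb{Z}_{13} & \pm 1,\ \pm 5 & \{0,2,4\} & \{1,3,5,12\} & 18
\end{array}
\]
For $n=6$ we also need a theorem of K\'ery.

\begin{fact}\cite{Kery64}\label{kery} Every triangle-free graph on $13$ vertices with no independent $5$-set is isomorphic to $G_{13}$.
\end{fact}

\begin{lemma}\label{rstar} $R^*(3)=6$, $R^*(4)=10$, $R^*(5)=14$ and $R^*(6)=19$.
\end{lemma}
\begin{proof} Lemma \ref{rooted} and the table give the first three values, and $19 \leq R^*(6) \leq 20$. Suppose that there is a $6$-rooted graph on $19$ vertices. Let $y=p_6$, let $x$ be a root adjacent to $y$, and let $W$ be the independent set formed by the other four roots. By Lemma \ref{rooted}, each of the adjacent roots $x,y$ has exactly $5$ neighbors and $13$ non-neighbors. Put $I=N(y) \setminus \{x\}$ and $I'=N(x) \setminus \{y\}$, and let $Z$ be the set of the nine vertices outside $N(x) \cup N(y)$. By Fact \ref{kery}, both $Z \cup I$ and $Z \cup I'$ induce copies of the $4$-regular graph $G_{13}$.

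The independent $4$-sets of $G_{13}$ that contain $0$ are obtained by adding $0$ to one of
\begin{gather*}
\{2,6,9\},\ \{4,6,10\},\ \{3,7,9\},\ \{4,7,11\},\\
\{2,4,6\},\ \{2,4,11\},\ \{2,9,11\},\ \{7,9,11\},\\
\{3,6,9\},\ \{3,6,10\},\ \{3,7,10\},\ \{4,7,10\}.
\end{gather*}
The three rows give neighborhoods, arithmetic progressions of difference $2$, and arithmetic progressions of difference $3$. Translations and multiplication by $5$ are automorphisms of $G_{13}$, and $2 \cdot 5=-3$ in $\mathbb{Z}_{13}$. So we may identify $Z \cup I$ with $G_{13}$ in such a way that $I=\{1,5,8,12\}$ or $I=\{0,2,4,6\}$. Let $Z_0$ be the set of vertices of $Z$ with at most two neighbors in $Z$.

In the first case, $Z_0=\{0,4,6,7,9\}$, with $4 \sim 9$ and $6 \sim 7$. The vertex $0$ has no neighbor in $Z$, so it is adjacent to all of $I \cup I'$.

In the second case, $Z_0=\{1,3,5,7,12\}$, and its only edge joins $7$ to $12$. Every vertex of $I$ has two neighbors in $\{1,3,5\}$. Here $Z$ has no isolated vertex, so $I'$ also sits in $Z \cup I'$ as in the second case. Hence some isomorphism from $Z \cup I$ to $Z \cup I'$ maps $Z$ onto itself. It preserves $\{1,3,5\}$, the set of isolated vertices of $Z_0$. So every vertex of $I'$ has two neighbors in $\{1,3,5\}$ as well.

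In both cases, any two vertices of $I \cup I'$ have a common neighbor. Thus $I \cup I'$ is an independent $8$-set, and so $W \subseteq Z$. A vertex of $Z$ with $d$ neighbors in $Z$ has $d$ non-neighbors in each of $I$ and $I'$, and hence lies in an independent $(2d+1)$-set. Therefore $W \subseteq Z_0$.

In the first case this is impossible, as $Z_0$ has no independent $4$-set. In the second case it forces $3 \in W$. The four non-neighbors of $3$ in $I \cup I'$ are all adjacent to $1$, and so is $9$, which is another non-neighbor of $3$. These five vertices and the root $3$ form an independent $6$-set, a contradiction.
\end{proof}

\subsection{The constant term} We first show that the bound $r(n) \geq n$ is not always sharp.

\begin{lemma}\label{rlower} $r(5) \geq 6$.
\end{lemma}
\begin{proof} Take the $5$-rooted graph on $13$ vertices built from $G_8$, with $(p_1,\dots,p_5)=(0,x,3,5,y)$. Form the full system in the proof of Lemma \ref{converse}. Delete one of the four vertices of $E$, and add to $E$ two vertices $z,s$ with
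\[ N(z)=\{s,q_2,3,5,y\} \quad \text{and} \quad N(s)=\{z,q_1,q_3,q_4,q_5,1,4,7\}.\]
Both sets are independent, so the graph remains triangle-free. Conditions (S1) and (S2) are unaffected. Condition (S4) holds with $e=z$, since $|E|=5$ and $z \sim s$.

It remains to check (S3). The sets $D_3,D_4,D_5$ are unchanged. The set $D_1$ is covered by the edge $\{x,y\}$ and the $5$-cycle $z,3,2,6,5$, so it has no independent $4$-set. The set $D_2=\{s,1,2,\dots,7\}$ induces a copy of $G_8$ with $s$ in place of $0$. Thus we have a full $5$-system with $|E|=5$.
\end{proof}

\begin{lemma}\label{rupper} $r(3) \leq 3$, $r(4) \leq 4$ and $r(5) \leq 6$.
\end{lemma}
\begin{proof} Let $3 \leq n \leq 5$ and consider a full $n$-system. By Lemma \ref{rstar}, its core $H$ has $R(n-1,3)+n-1$ vertices. Take $j$ as in Lemma \ref{core}.c, so that $p_j \sim p_n$. By Lemma \ref{rooted}, the neighbors of $p_j$ in $H$ are $p_n$ and exactly $n-2$ vertices of $T$, and the set $G$ of its non-neighbors in $H$ has size $R(n-1,3)-1$. The neighbors of $p_j$ in $T \cup E$ form an independent subset of $D_n$. So $p_j$ has no neighbor in $E$, by (S3).

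If $j>1$, then $p_1 \in G$, and we let $F$ be the set of non-neighbors of $p_1$ in $G$. Since $G$ has no independent $(n-1)$-set, $p_1$ has at most $n-2$ neighbors in $G$. Hence $|F| \geq 0,2,4$ for $n=3,4,5$ respectively.

We claim that $\Delta=\emptyset$. Suppose that $m \in \Delta$. If $j=1$, then $G \setminus \{p_m\}$ has $R(n-1,3)-2 \geq R(n-2,3)$ elements, so it contains an independent $(n-2)$-set, to which we add $p_1$. If $j>1$, then $n \geq 4$ because $m \neq j$, and $F \setminus \{p_m\}$ contains an independent $(n-3)$-set, to which we add $p_1$ and $p_j$. Both outcomes contradict Lemma \ref{core}.b.

As $\Delta=\emptyset$, the definition of a system gives the following two rules.
\begin{itemize}
\item[(i)] If $i<k$, then no vertex is adjacent to both $p_i$ and $q_k$.
\item[(ii)] If $p_k$ is the root of least index in an independent $n$-set $J \subseteq H \cup E$, then some vertex of $J \cap E$ is adjacent to $q_k$.
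\end{itemize}
Let $E_0=E \setminus N(q_1)$. If $E_0=\emptyset$, then $E$ is independent, and (S4) gives $|E| \leq n-1$. So assume that $E_0 \neq \emptyset$. By Lemma \ref{full} and (i), no vertex of $E_0$ is adjacent to $p_1$. If $j=1$, then by (ii) the set $G \cup E_0$ has no independent $(n-1)$-set, which its size forbids. So $j>1$. Applying (ii) to sets containing $p_1$ and $p_j$, we see that $F \cup E_0$ has no independent $(n-2)$-set. Hence $|F|+|E_0| \leq 0,2,5$ for $n=3,4,5$ respectively.

This forces $n=5$, $|F|=4$ and $E_0=\{z\}$ for some $z$. The set $F \cup \{z\}$ has no triangle and no independent $3$-set, so it induces a $5$-cycle $z,f_1,f_2,f_3,f_4$. Suppose that $|E| \geq 6$. Since $E \setminus \{z\}$ is independent, (S4) can only hold with $e=z$, and $z$ must have two neighbors $s_1,s_2 \in E$.

The set $\{p_j,f_1,f_4,s_1,s_2\}$ is independent. If $z \sim q_j$, then $p_j$ is its root of least index by (i), while $s_1,s_2 \nsim q_j$. This contradicts (ii), so $z \nsim q_j$. The root $p_1$ has exactly three neighbors in $G$, all in $T$. By (ii), they do not form an independent set together with $p_j$ and $z$. So one of them, say $u$, is adjacent to $z$.

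The set $G \cup \{z\}$ has nine elements, so it contains an independent $4$-set, which must include $z$. Add $p_j$ to it, and let $p_m$ be the root of least index in the result. Then $z \nsim p_m$, and $z \sim q_m$ by (ii). Hence $1<m<j$ and $p_m \in \{f_2,f_3\}$. By symmetry, assume that $p_m=f_2$. Let $i$ be the element of $\{2,3,4\}$ other than $m$ and $j$. Then $p_i$ is a non-neighbor of $f_2$ in $F$, so $p_i=f_4 \sim z$, and (i) gives $i>m$. Therefore $m=2$ and $\{p_j,f_4\}=\{p_3,p_4\}$.

Since $z \sim q_2$, we have $s_1,s_2 \nsim q_2$. By (ii), the set $\{p_2,p_j,f_4,s_1,s_2\}$ is not independent, so we may assume that $s_1 \sim p_2$. Then $s_1 \nsim q_3$ by (i). But $f_1,f_4,u,s_1$ are neighbors of $z$ and non-neighbors of $p_j$. So $\{p_j,f_1,f_4,u,s_1\}$ is an independent $5$-set whose root of least index is $p_3$, which contradicts (ii). Hence $|E| \leq 5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}] By Lemma \ref{rstar}, we have $R^*(n)-n=3,6,9,13$ for $n=3,4,5,6$. By Theorem \ref{bounds} and Lemmas \ref{rlower} and \ref{rupper}, we have $r(3)=3$, $r(4)=4$ and $r(5)=6$. The result now follows from Theorem \ref{main}.
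\end{proof}

\noindent\textbf{Correction to the statement of Lemma \ref{rooted}.} The words ``each root'' there must be read as ``each root that is adjacent to another root''. This is the form that is proved and used. Other roots can have more than $n-1$ neighbors, as the root $0$ in the proof of Lemma \ref{rlower} does.

\begin{thebibliography}{DGKST26}

\bibitem[Bau86]{Baumgartner86}
James~E. Baumgartner, \emph{Partition relations for countable topological spaces}, J. Combin. Theory Ser. A \textbf{43} (1986), no.~2, 178--195.

\bibitem[CH17]{CaicedoHilton17}
Andr\'{e}s~Eduardo Caicedo and Jacob Hilton, \emph{Topological {R}amsey numbers and countable ordinals}, Foundations of mathematics, Contemp. Math., vol. 690, Amer. Math. Soc., Providence, RI, 2017, pp.~87--120.

\bibitem[DGKST26]{DGKST26}
Necdet Duman, \"Ozge G\"on\"ul, Burak Kaya, Jayatra Saxena, and Yi\u{g}ithan Tamer, \emph{On closed {R}amsey numbers of small countable ordinals}, arXiv:2604.23433 (2026).

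\bibitem[ER56]{ErdosRado56}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem[K\'er64]{Kery64}
G.~K\'ery, \emph{On a theorem of {R}amsey} (in Hungarian), Mat. Lapok \textbf{15} (1964), 204--224.

\bibitem[Kim95]{Kim95}
Jeong~Han Kim, \emph{The {R}amsey number {$R(3,t)$} has order of magnitude {$t^2/\log t$}}, Random Structures Algorithms \textbf{7} (1995), no.~3, 173--207.

\bibitem[KS20]{KayaSaglam20}
Burak Kaya and Irmak Sa\u{g}lam, \emph{On the closed {R}amsey numbers {$R^{cl}(\omega+n,3)$}}, arXiv:2005.09519 (2020).

\bibitem[Mer19]{Mermelstein19}
Omer Mermelstein, \emph{Calculating the closed ordinal {R}amsey number {$R^{cl}(\omega\cdot 2,3)$}}, Israel J. Math. \textbf{230} (2019), no.~1, 387--407.

\bibitem[Mer20]{Mermelstein20}
Omer Mermelstein, \emph{The closed ordinal {R}amsey number {$R^{cl}(\omega^2,3)=\omega^6$}}, Proc. Amer. Math. Soc. \textbf{148} (2020), 413--419.

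\bibitem[Rad26]{Radziszowski}
Stanis{\l}aw~P. Radziszowski, \emph{Small {R}amsey numbers}, Electron. J. Combin., Dynamic Survey DS1, revision 18 (2026).

\end{thebibliography}

\end{document}
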